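\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,xcolor}
\usepackage[margin=1in]{geometry}
\definecolor{darkblue}{rgb}{0,0,0.7}
\usepackage[colorlinks=true,citecolor=darkblue,linkcolor=darkblue]{hyperref}

\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qv}{Q^\vee}
\newcommand{\rv}{\rho^\vee}
\newcommand{\gv}{g^\vee}
\newcommand{\ac}{\mathcal{A}}
\newcommand{\amax}{\tilde{\alpha}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\sizev}{\mathsf{size}^\vee}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Expt}[2]{\operatorname*{\mathbb{E}}\limits_{#1}\big(#2\big)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
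\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\title{Strange Expectations, One Root at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of E.~Stucky, M.~Thiel, and N.~Williams for the expected size of a simultaneous core in an arbitrary affine Weyl group. We write the size as a sum over roots, and find the distribution of the term indexed by $\alpha$ by pairing $w$ with $s_\alpha w$ in Burnside's lemma. The argument treats all types at once, and uses no Ehrhart theory, no enumeration of cores, and no computer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The ``strange formula'' of Freudenthal and de~Vries~\cite{FdV} says that the Weyl vector of a simple Lie algebra $\mathfrak g$, measured with the Killing form, satisfies
\[\|\rho\|^2=\frac{\dim\mathfrak g}{24}.\]
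The same denominator occurs in a problem about partitions. An \defn{$(a,b)$-core} is a partition none of whose hooks has length $a$ or $b$, and its \defn{size} is its number of boxes. Armstrong conjectured the following formula~\cite{AHJ}, which Johnson proved.

\begin{theorem}[\cite{Johnson}]\label{thm:armstrong}
For coprime $a$ and $b$, the average size of an $(a,b)$-core is
\[\frac{(a-1)(b-1)(a+b+1)}{24}.\]
\end{theorem}

Thiel and Williams connected the two formulas by extending Theorem~\ref{thm:armstrong} to simply-laced root systems~\cite{TW}, and with Stucky they went on to extend it to all root systems~\cite{STW}. This paper gives a simpler proof of that last result.

\subsection{Cores in General Type}

Let $\Phi\subset V$ be an irreducible crystallographic root system of type $X_n$, with coroot lattice $\Qv$ and Coxeter number $h$; the remaining notation is reviewed in Section~\ref{sec:background}. Throughout, $b$ is a positive integer coprime to $h$. The \defn{Sommers region} is
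\begin{equation}\label{eq:sommers}
\mathcal S(b):=\big\{x\in V:\ip{x}{\alpha}+k\ge0\text{ for all }(\alpha,k)\in\Phi\times\Z\text{ with }\hgt(\alpha)+kh=b\big\}.
\end{equation}
If $b=th+e$ with $0<e<h$, these conditions read $\ip{x}{\alpha}\ge -t$ for roots of height $e$, and $\ip{x}{\alpha}\le t+1$ for roots of height $h-e$. Following~\cite{STW}, set
\[\core(X_n,b):=\Qv\cap\mathcal S(b)\qquad\text{and}\qquad\sizev(q):=\Big\langle\frac h2q-\rv,\,q\Big\rangle.\]
In type $A_{a-1}$ these encode the $(a,b)$-cores and their sizes, and in type $C_n$ the self-conjugate $(2n,b)$-cores and their sizes. An equivalent definition of $\sizev$ by inversions is treated in Remark~\ref{rem:inversions}.

\begin{restatable}[Stucky--Thiel--Williams]{theorem}{mainthm}\label{thm:main}
For every irreducible Cartan type $X_n$ and every positive integer $b$ coprime to $h$,
\[\Expt{q\in\core(X_n,b)}{\sizev(q)}=\frac{r\gv}{h}\,\frac{n(b-1)(h+b+1)}{24}.\]
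Here $\gv$ is the dual Coxeter number of $\Phi^\vee$, and $r\in\{1,2,3\}$ is the ratio of the squared lengths of the long and short roots.
\end{restatable}

\subsection{Previous Work}

The proof of Theorem~\ref{thm:main} in~\cite{STW} builds on Johnson's method. After passing to the coweight points of a dilated alcove, weighted Ehrhart theory shows that the total size is a quasipolynomial in $b$. This quasipolynomial is determined type by type and then divided by Haiman's formula for the number of cores~\cite{Haiman}. Types $A$, $D$, and $E$ are computed in~\cite{TW}; types $B$ and $C$ need Ehrhart reciprocity and an explicit summation at $b=3$; and types $F_4$ and $G_2$ are interpolated by computer. A uniform argument was asked for in the introduction of~\cite{TW}, and we know of no other proof in general type.

More is known for partitions. Wang proved Theorem~\ref{thm:armstrong} without Ehrhart theory, using cyclic shifts~\cite{Wang}; Fayers studied a variant in which cores are weighted by the reciprocal order of a stabilizer~\cite{Fayers}; and Chen, Huang, and Wang treated self-conjugate cores~\cite{CHW}. The work closest to our approach is that of Even-Zohar~\cite{EZ}. He writes the size of an $(a,b)$-core as $(a^2-1)(b^2-1)/24$ minus half the number of subwords $STST$ and $TSTS$ in an associated binary word, and the cycle lemma allows this word to be taken uniformly at random.

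\subsection{One Root at a Time}

Our proof has two steps. In Section~\ref{sec:size}, we identify cores with orbits of the Weyl group $W$ on $\Qv/b\Qv$ and write $\sizev$ as a constant minus a sum over roots, in which the term for $\alpha$ depends only on $\ip{x}{\alpha}\bmod b$. This step combines known ideas. The identification is due to Haiman~\cite{Haiman}, Sommers~\cite{Sommers}, and Thiel and Williams~\cite{TW}. The sum is the one in Kac's ``very strange'' formula (see~\cite{KP}), and in type $A$ it is Even-Zohar's subword count.

The new step is in Section~\ref{sec:distribution}. If $x$ is a random point of a uniformly random orbit, then for every root $\alpha$ in every type,
\begin{center}
\emph{$\ip{x}{\alpha}$ is distributed modulo $b$ like a uniformly random element of $\{0,1,\dots,b\}$.}
\end{center}
Theorem~\ref{thm:main} then follows in Section~\ref{sec:expectation} from linearity of expectation. We assume only textbook facts about root systems, and no result of~\cite{STW} or~\cite{TW}. The classification is consulted once, to see that certain primes $p\le5$ divide $h$.

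\section{Background}\label{sec:background}

The facts that we state without proof can be found in~\cite[Chapters V and VI]{Bourbaki} or~\cite{Humphreys}.

\subsection{Root Systems}

The root system $\Phi$ spans the $n$-dimensional Euclidean space $V$. It has simple roots $\alpha_1,\dots,\alpha_n$, positive roots $\Phi^+$, and \defn{highest root} $\amax=\sum_ic_i\alpha_i$. In any root, the coefficient of $\alpha_i$ has absolute value at most $c_i$. The \defn{height} $\hgt(\alpha)$ is the sum of the coefficients of $\alpha$, and the \defn{Coxeter number} $h=1+\hgt(\amax)$ satisfies $|\Phi|=nh$.

\begin{convention}
As in~\cite{STW}, long roots have squared length $2$. The \defn{coroot} of $\alpha$ is then $\alpha^\vee=m_\alpha\alpha$, where $m_\alpha:=2/\|\alpha\|^2$ equals $1$ for long roots and $r$ for short roots.
\end{convention}

Let $\theta$ be the dominant short root, with $\theta=\amax$ when $r=1$. Since $\theta^\vee$ is the highest root of $\Phi^\vee$, the \defn{dual Coxeter number} of $\Phi^\vee$ is $\gv=1+\hgt(\theta)$.

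The coroots generate the lattice $\Qv$. A \defn{coweight} is a vector that pairs integrally with every root, and hence, since $m_\alpha\in\Z$, with all of $\Qv$. The \defn{fundamental coweights} are defined by $\ip{\omega_i^\vee}{\alpha_j}=\delta_{ij}$. The coweight $\rv=\sum_i\omega_i^\vee=\frac12\sum_{\alpha\in\Phi^+}\alpha^\vee$ satisfies $\ip{\rv}{\alpha}=\hgt(\alpha)$.

The \defn{Weyl group} $W$ is generated by the reflections $s_\alpha(x)=x-\ip{x}{\alpha}\alpha^\vee$, and it acts irreducibly on $V$. Every vector is $W$-conjugate to a dominant one, and the stabilizer of a dominant vector is generated by the simple reflections that fix it~\cite[\S1.12]{Humphreys}.

\begin{figure}[htbp]
\[\begin{array}{c|ccccccccc}
X_n&A_n&B_n&C_n&D_n&E_6&E_7&E_8&F_4&G_2\\\hline
h&n+1&2n&2n&2n-2&12&18&30&12&6\\
\max(r,c_1,\dots,c_n)&1&2&2&2&3&4&6&4&3
\end{array}\]
\caption{Every prime $p\le\max(r,c_1,\dots,c_n)$ divides $h$.}
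\label{fig:data}
\end{figure}

By Figure~\ref{fig:data}, $b$ is coprime to $r$ and to every nonzero coefficient of a root. Consequently, if $y$ is $W$-conjugate to a fundamental coweight and $\alpha\in\Phi$, then
\begin{equation}\label{eq:units}
\ip{y}{\alpha}\ne0\quad\Longrightarrow\quad\ip{y}{\alpha}\text{ and }\ip{y}{\alpha^\vee}\text{ are units modulo }b.
\end{equation}

\subsection{Alcoves and the Finite Torus}

The \defn{fundamental alcove} is
\[\ac:=\{x\in V:\ip{x}{\alpha_i}\ge0\text{ for all }i\text{, and }\ip{x}{\amax}\le1\}.\]
For every positive integer $k$, each orbit of $W\ltimes k\Qv$ on $V$ meets $k\ac$ exactly once~\cite[\S4.8]{Humphreys}. In particular, $b\ac\cap\Qv$ is a set of representatives for the $W$-orbits on the \defn{finite torus}
\[T:=\Qv/b\Qv.\]
A root $\alpha$ defines a homomorphism $T\to\Z/b\Z$, which we write as $\alpha(x):=\ip{x}{\alpha}\bmod b$.

\subsection{Three Classical Identities}

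The last of the following identities is the strange formula for $\Phi^\vee$; see~\cite{FdV,Burns}. We recall the standard proofs for completeness.

\begin{proposition}\label{prop:classical}
For all $x\in V$,
\[\textup{(a)}\ \sum_{\alpha\in\Phi^+}\ip{x}{\alpha}\alpha^\vee=hx,\qquad
\textup{(b)}\ \sum_{\alpha\in\Phi^+}m_\alpha=\frac{r\gv n}{2},\qquad
\textup{(c)}\ \|\rv\|^2=\frac{r\gv n(h+1)}{12}.\]
\end{proposition}

\begin{proof}
The operators $x\mapsto\sum_{\alpha\in\Phi^+}\ip{x}{\alpha}\alpha^\vee$ and $x\mapsto\sum_{\alpha\in\Phi^+}\ip{x}{\alpha^\vee}\alpha^\vee$ are symmetric and commute with $W$, so they are scalars. The first has trace $2|\Phi^+|=nh$, which gives (a). Call the second scalar $\kappa$. Since $\ip{\theta}{\alpha^\vee}\in\{0,1\}$ for every positive root $\alpha\neq\theta$,
\[\frac{2\kappa}{r}=\kappa\|\theta\|^2=\sum_{\alpha\in\Phi^+}\ip{\theta}{\alpha^\vee}^2=2+\ip{\theta}{2\rv}=2\gv.\]
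So $\kappa=r\gv$, and taking the trace gives (b), because $\|\alpha^\vee\|^2=2m_\alpha$.

For (c), Weyl's denominator formula
\[D(x):=\prod_{\alpha\in\Phi^+}2\sinh\frac{\ip{x}{\alpha^\vee}}{2}=\sum_{w\in W}\det(w)\,e^{\ip{x}{w\rv}}\]
shows that $\nabla^2D=\|\rv\|^2D$. The product expands as $D=P+\frac{\kappa}{24}\|x\|^2P+\cdots$, where $P=\prod_{\alpha\in\Phi^+}\ip{x}{\alpha^\vee}$ has degree $nh/2$. Comparing homogeneous terms gives first $\nabla^2P=0$, and then $\|\rv\|^2P=\frac{\kappa}{24}\nabla^2(\|x\|^2P)=\frac{\kappa}{24}(2n+2nh)P$.
\end{proof}

\section{Size as a Sum over Roots}\label{sec:size}

For $x\in V$, define
\begin{equation}\label{eq:F}
F_b(x):=\sum_{\alpha\in\Phi^+}m_\alpha\ip{x}{\alpha}\big(b-\ip{x}{\alpha}\big)=2b\ip{x}{\rv}-h\|x\|^2,
\end{equation}
where the equality comes from Proposition~\ref{prop:classical}(a). The bijection in the next statement is the one of~\cite[Section 4]{TW} and~\cite[Section 6]{STW}, and we construct it in the same way, from Kostant's observation that $\rv$ is the only coweight in the interior of $h\ac$.

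\begin{proposition}\label{prop:transfer}
There is a bijection $q\mapsto x$ from $\core(X_n,b)$ to $b\ac\cap\Qv$ under which
\[\sizev(q)=\frac{b^2-1}{2h}\|\rv\|^2-\frac12F_b(x).\]
\end{proposition}

\begin{proof}
Since $0<|\hgt(\alpha)|<h$ and $\gcd(b,h)=1$, no root pairs with $b\rv$ to a multiple of $h$. The same is then true of the coweight $\nu\in h\ac$ in the $(W\ltimes h\Qv)$-orbit of $b\rv$. Thus $\ip{\nu}{\alpha_i}\ge1$ for all $i$ and $\sum_ic_i\ip{\nu}{\alpha_i}\le h-1=\sum_ic_i$, which forces $\nu=\rv$. So $b\rv=u\rv+h\mu$ for some $u\in W$ and $\mu\in\Qv$. The map $q\mapsto x:=uq+\mu$ is a permutation of $\Qv$ satisfying
\begin{equation}\label{eq:isometry}
hx-b\rv=u(hq-\rv).
\end{equation}

By~\eqref{eq:sommers}, $q\in\mathcal S(b)$ if and only if $\ip{hq-\rv}{\alpha}\ge-b$ for all roots $\alpha$ with $\hgt(\alpha)\equiv b\pmod h$. Put $\beta=u\alpha$. Then $\hgt(\alpha)=\ip{u\rv}{\beta}\equiv b\hgt(\beta)\pmod h$, so the relevant $\beta$ are those with $\hgt(\beta)\equiv1\pmod h$, namely $\alpha_1,\dots,\alpha_n$ and $-\amax$. By~\eqref{eq:isometry} the inequalities become $h\ip{x}{\beta}\ge b(\hgt(\beta)-1)$ for these $\beta$, which say exactly that $x\in b\ac$. Finally, by~\eqref{eq:isometry} and~\eqref{eq:F},
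\[2h\,\sizev(q)=\|hq-\rv\|^2-\|\rv\|^2=\|hx-b\rv\|^2-\|\rv\|^2=(b^2-1)\|\rv\|^2-hF_b(x).\qedhere\]
\end{proof}

The rule $\varphi(k):=k(b-k)$ for $0\le k\le b$ gives a well-defined function on $\Z/b\Z$, and $\varphi(-k)=\varphi(k)$. Therefore
\begin{equation}\label{eq:Fbar}
\overline F(x):=\sum_{\alpha\in\Phi^+}m_\alpha\,\varphi(\alpha(x))
\end{equation}
is a $W$-invariant function on $T$. It agrees with $F_b$ on $b\ac\cap\Qv$, where $0\le\ip{x}{\alpha}\le b$ for every $\alpha\in\Phi^+$.

\begin{example}\label{ex:g2}
In type $G_2$ with $\alpha_1$ short, we have $h=6$, $r=3$, $\gv=4$, and $\|\rv\|^2=14$. For $b=5$ there are five cores, and $\sizev(q)=28-\frac12F_5(x)$. The middle columns below list $\ip{x}{\alpha}$ for $\alpha\in\Phi^+$.
\[\begin{array}{c|c|c|c|c}
x&\alpha\text{ short}&\alpha\text{ long}&F_5(x)&\sizev(q)\\\hline
0&0,0,0&0,0,0&0&28\\
\omega_2^\vee&0,1,1&1,1,2&38&9\\
2\omega_2^\vee&0,2,2&2,2,4&52&2\\
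\omega_1^\vee&1,1,2&0,3,3&54&1\\
\omega_1^\vee+\omega_2^\vee&1,2,3&1,4,5&56&0
\end{array}\]
\end{example}

\begin{remark}\label{rem:inversions}
The size of $q$ is also defined in~\cite{STW} as $\sum m_\alpha k$, summed over the positive affine roots $\alpha+k\delta$ made negative by an affine Weyl group element $x\mapsto wx+q$. Equation~\eqref{eq:F} shows that the definitions agree. Indeed, this element sends $w^{-1}\beta+k\delta$ to $\beta+(k-\ip{q}{\beta})\delta$. For $\beta\in\Phi^+$ and $j=\ip{q}{\beta}$, the root $\beta$ therefore contributes the values $1\le k<j$, and $-\beta$ contributes the values $1\le k\le-j$. These add up to $j(j-1)/2$, so the whole sum is $-\frac12F_1(q)=\sizev(q)$.
\end{remark}

\section{The Distribution of a Root}\label{sec:distribution}

Haiman counted the $W$-orbits on $T$ using Burnside's lemma~\cite{Haiman}. We use the same device to average over them. Write $T^w$ for the subgroup of $T$ fixed by $w$, and let
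\[\mathcal P:=\{(w,x)\in W\times T:x\in T^w\}.\]
By the orbit-stabilizer theorem, each orbit accounts for exactly $|W|$ pairs in $\mathcal P$. So for any $W$-invariant function $f$ on $T$,
\begin{equation}\label{eq:burnside}
\Expt{x\in b\ac\cap\Qv}{f(x)}=\Expt{(w,x)\in\mathcal P}{f(x)}.
\end{equation}

We will not need the order of any $T^w$, only a comparison of $T^w$ with $T^{s_\alpha w}$. The analogous comparison of fixed spaces in $V$, which is the first paragraph of the following proof, is classical~\cite{Scherk,Carter}.

\begin{lemma}\label{lem:pair}
Let $\alpha\in\Phi$ and $s=s_\alpha$. The two elements of any coset $\{w,sw\}\subseteq W$ can be labeled so that $\alpha\colon T^w\to\Z/b\Z$ is surjective with kernel $T^{sw}$.
\end{lemma}

\begin{proof}
One of $w$ and $sw$ fixes a vector $v\in V$ with $\ip{v}{\alpha}\ne0$. For if $w$ does not, then $\alpha\in\ker(1-w)^\perp=\operatorname{im}(1-w)$, say $wv=v-\alpha$. Now $\|wv\|=\|v\|$ gives $\ip{v}{\alpha^\vee}=1$, so that $sv=v-\alpha=wv$, and $sw$ fixes $v$. Label the coset so that $wv=v$.

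Write $v=\sum_{i\in I}a_i\,u\omega_i^\vee$ with $u\in W$ and all $a_i>0$. The stabilizer of $u^{-1}v$ is generated by the $s_{\alpha_j}$ with $j\notin I$, so $w$ fixes $u\omega_i^\vee$ for each $i\in I$. At least one of these coweights, say $y$, is not orthogonal to $\alpha$. By~\eqref{eq:units}, both $\ip{y}{\alpha}$ and $\ip{y}{\alpha^\vee}$ are units modulo $b$.

\emph{Surjectivity.} Proposition~\ref{prop:classical}(a) shows that $hy\in\Qv$. Its class lies in $T^w$, and $\alpha$ sends it to the unit $h\ip{y}{\alpha}$.

\emph{Kernel.} Since $s$ fixes $\ker\alpha\subseteq T$ pointwise, $T^w\cap\ker\alpha=T^{sw}\cap\ker\alpha$. It remains to see that $\alpha$ vanishes on $T^{sw}$. If $x\in\Qv$ represents a point of $T^{sw}$, then $wx\equiv sx$, that is,
\[x-wx\equiv\ip{x}{\alpha}\,\alpha^\vee\pmod{b\Qv}.\]
Pair both sides with $y$, which is integral on $\Qv$ and fixed by $w$. We get $0\equiv\ip{x}{\alpha}\ip{y}{\alpha^\vee}\pmod b$, and so $\alpha(x)=0$.
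\end{proof}

\begin{proposition}\label{prop:distribution}
Let $\alpha\in\Phi$, and choose $(w,x)\in\mathcal P$ uniformly at random. Then $\alpha(x)$ equals $0$ with probability $\frac2{b+1}$, and equals each nonzero residue with probability $\frac1{b+1}$.
\end{proposition}

\begin{proof}
Partition $\mathcal P$ according to the coset $\{w,s_\alpha w\}$, labeled as in Lemma~\ref{lem:pair}. The element $w$ contributes $|T^{s_\alpha w}|$ pairs to each of the $b$ residues, and $s_\alpha w$ contributes another $|T^{s_\alpha w}|$ pairs to the residue $0$. So the stated probabilities hold within every part.
\end{proof}

\begin{example}
In each middle column of Example~\ref{ex:g2}, five of the fifteen entries are congruent to $0$ modulo $5$, five to $\pm1$, and five to $\pm2$. Each proportion is $\frac2{b+1}=\frac13$, as Proposition~\ref{prop:distribution} and~\eqref{eq:burnside} predict.
\end{example}

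\section{Expected Size of Simultaneous Cores}\label{sec:expectation}

It remains to add up the contributions of the roots.

\mainthm*

\begin{proof}
By Proposition~\ref{prop:distribution}, every root $\alpha$ satisfies
\[\Expt{(w,x)\in\mathcal P}{\varphi(\alpha(x))}=\frac1{b+1}\sum_{k=0}^bk(b-k)=\frac{b(b-1)}6.\]
Applying~\eqref{eq:burnside} to the function $\overline F$ of~\eqref{eq:Fbar}, and using Proposition~\ref{prop:classical}(b), we obtain
\[\Expt{x\in b\ac\cap\Qv}{F_b(x)}=\frac{b(b-1)}6\sum_{\alpha\in\Phi^+}m_\alpha=\frac{r\gv n\,b(b-1)}{12}.\]
Propositions~\ref{prop:transfer} and~\ref{prop:classical}(c) now give
\begin{align*}
\Expt{q\in\core(X_n,b)}{\sizev(q)}
&=\frac{r\gv n(h+1)(b^2-1)}{24h}-\frac{r\gv n\,b(b-1)}{24}\\
&=\frac{r\gv}{h}\,\frac{n(b-1)}{24}\,\big((h+1)(b+1)-hb\big)\\
&=\frac{r\gv}{h}\,\frac{n(b-1)(h+b+1)}{24}.\qedhere
\end{align*}
\end{proof}

\end{document}
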